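# The Second Maximum of a Continuous Gaussian Random Field: Exact ($t$-)Spacing Tests without Smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azaïs, Dalmao and De Castro found the law of the maximum of a centered $\mathcal C^2$ Gaussian field on a closed manifold, given its second maximum and a part of its Hessian. They deduced exact spacing tests. We prove such a law for every continuous Gaussian field of constant variance, on every compact metric space and under every continuous mean. The Hessian determinant is replaced by a finite or infinite product, determined by the way the maximiser moves under small perturbations. The spacing and $t$-spacing tests are exact in this generality, and the spacing test satisfies a uniform power bound.

For isotropic stationary fields on a box, the product is almost surely empty exactly when the fourth spectral moment is infinite. The $p$-value is then a ratio of two Gaussian tails. Finally, we show that constant variance cannot be relaxed to almost constant variance.

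## 1. Introduction

### 1.1. The spacing test beyond smooth fields

We observe the path of
$$Z(t)=m(t)+\sigma X(t),\qquad t\in M,$$
where $\sigma>0$ and $X$ is a centered Gaussian field with unit variance and known covariance $c$. The null hypothesis is $\mathbb H_0:\ m=0$. Let $\lambda_1=Z(t_1)$ be the maximum of $Z$. The residual field and the *second maximum* are
$$V=Z-\lambda_1c(\cdot,t_1),\qquad Z^{|t_1}(s)=\frac{V(s)}{1-c(s,t_1)},\qquad \lambda_2=\sup_{s\ne t_1}Z^{|t_1}(s).\tag{1}$$

Azaïs, Dalmao and De Castro [2] assume that $M$ is a compact manifold without boundary, that $X$ has $\mathcal C^2$ paths, and that $\Lambda_2=\operatorname{Var}\nabla X$ is everywhere invertible. Their Theorem 1 states that, under $\mathbb H_0$ and given $\lambda_2$ and
$$\Omega=\lambda_1\mathrm{Id}+\Lambda_2^{-1/2}\,\nabla^2Z(t_1)\,\Lambda_2^{-1/2},\tag{2}$$
the maximum has a density proportional to $\det(\ell\,\mathrm{Id}-\Omega)\varphi(\ell/\sigma)$ on $(\lambda_2,\infty)$. Here $\varphi$ is the standard Gaussian density.

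Formula (2), and the Kac–Rice formula behind the theorem, require derivatives. Definition (1) does not. We show that the theorem does not either. For any continuous field, the observed path determines numbers $\omega_i\le\lambda_2$ such that, with
$$D(\ell)=\prod_i\frac{\ell-\omega_i}{1+\lambda_2-\omega_i},\qquad \ell>\lambda_2,\tag{3}$$
the statistic
$$\mathbf S=\frac{\int_{\lambda_1}^\infty D(\ell)\varphi(\ell/\sigma)\,\mathrm d\ell}{\int_{\lambda_2}^\infty D(\ell)\varphi(\ell/\sigma)\,\mathrm d\ell}\tag{4}$$
is uniform on $(0,1)$ under $\mathbb H_0$. The family $(\omega_i)$ can be empty, finite or infinite. In the setting of [2], it is the spectrum of (2).

### 1.2. The two conditions on the random field

Throughout, $M$ is a compact metric space with at least two points, and we assume:

- **(H1)** The mean $m$ and the paths of $X$ are continuous.
- **(H2)** $c(t,t)=1$ for every $t$, and $c(s,t)<1$ for $s\ne t$.

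Under $\mathbb H_0$, the second half of (H2) is no restriction, since points with $c(s,t)=1$ can be identified. Under these conditions the maximiser $t_1$ is almost surely unique [11, Lemma 2.6].

### 1.3. Contributions and outline

**Main contributions.**

- **(C1) Conditional law.** We give the law of $\lambda_1$ given $(t_1,V)$ under (H1)–(H2) alone, for every mean (Theorem 1).
- **(C2) Helix.** The upper radial limits of $Z^{|t_1}$ at $t_1$ almost surely form a quadratic form, with eigenvalues $\omega_i$ (Lemma 3).
- **(C3) Exact tests.** We obtain the spacing test, a confidence interval for $m(t_1)$ and a power bound (Theorem 2), and the $t$-spacing test (Theorem 3).
- **(C4) Smoothness threshold.** For isotropic stationary fields, the fourth spectral moment decides whether a determinant is present (Theorem 4).
- **(C5) Role of the variance.** Theorem 1 has no analogue for general fields whose variance is only close to one (Proposition 5).

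**Outline.** Section 2 constructs the $\omega_i$ and states the conditional law. Sections 3 and 4 treat known and unknown variance. Section 5 contains examples. The longer proofs are in the appendices.

### 1.4. Related works

The closest result is [2], which follows the study of the torus in [5]. Its sequel [3] analyses the power of these tests in the spiked tensor model.

The Kac–Rice pivot, and its use for inference on the mean at the maximiser, are due to Taylor, Loftus and Tibshirani [15]. They allow a non-constant variance, but require a finite Karhunen–Loève expansion, a stratified index set and Morse paths. Finite index sets are studied in [4], from which we borrow the idea of bounding the power by shifting $\lambda_1$. To our knowledge, no exact spacing test was available for non-smooth fields on a continuum.

Our proof disintegrates the law of $Z$ along the half-lines $\ell\mapsto V+\ell c(\cdot,t_1)$. In finite dimension, product densities along such lines are familiar from the local Steiner formula [10] and from needle decompositions [12]. In Wiener space, Cavalletti [8] proved that initial points of transport rays are negligible and that the conditional measures have no atoms. A test needs these measures exactly.

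We compute them by a change of variables of Ramer–Kusuoka type (see [16]), applied to the Moreau envelope of the maximum. The version we need is proved in Appendix A. Obtaining second derivatives of a convex function from this envelope is classical in finite dimension; see [1].

## 2. The second maximum of a continuous Gaussian random field

### 2.1. Spacing and rays

Let $\mathcal H\subset\mathcal C(M)$ be the reproducing kernel Hilbert space of $c$, with norm $\|\cdot\|$, and put $\psi_t=c(\cdot,t)$. Then $h(t)=\langle h,\psi_t\rangle$ for $h\in\mathcal H$, and $\|\psi_s-\psi_t\|^2=2(1-c(s,t))$. The map $\psi$ is a homeomorphism onto its image.

The quantities in (1) make sense for every $z\in\mathcal C(M)$ with a unique maximiser. With $a_s=\psi_s-\psi_{t_1}$,
$$z^{|t_1}(s)=\lambda_1-\frac{2(\lambda_1-z(s))}{\|a_s\|^2}.\tag{5}$$
Thus the spacing $\delta(z)=\lambda_1-\lambda_2$ is the largest $\delta\ge0$ such that
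$$z(s)\le\lambda_1-\tfrac\delta2\|a_s\|^2\qquad\text{for all }s\in M.\tag{6}$$
We put $\delta(z)=0$ if the maximiser is not unique. For $u>0$, the set $A_u=\{z:\delta(z)\ge u\}$ is closed, by compactness of $M$.

The *ray* of $z$ consists of the functions $V+\ell\psi_{t_1}$ with $\ell>\lambda_2$. Each has maximum $\ell$, attained only at $t_1$, and has the same $V$ and $\lambda_2$ as $z$.

### 2.2. A substitute for the independent part of the Hessian

Call $z$ *regular* if $\delta(z)>0$ and there is a non-negative self-adjoint trace class operator $K$ on $\mathcal H$ with the following property. For every $h\in\mathcal H$ and every choice of maximisers $s_\tau$ of $z+\tau h$,
$$a_{s_\tau}=\tau Kh+o(\tau)\quad\text{in }\mathcal H,\qquad\tau\downarrow0.\tag{7}$$
The next result is proved in Appendix A.

**Proposition 1.** *Almost surely $Z$ is regular; in particular $\lambda_2<\lambda_1$. Moreover, $\sigma\,\mathbb E\operatorname{Tr}K\le\mathbb E\max X$.*

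Let $\kappa_i$ be the positive eigenvalues of $K$, with multiplicity, and let $v_i$ be corresponding orthonormal eigenvectors. Define
$$\omega_i=\lambda_1-\frac1{\kappa_i},\qquad \mathcal T=\overline{\operatorname{span}}\,(v_i),\qquad \Omega v_i=\omega_iv_i.\tag{8}$$
The operator $\Omega$ on $\mathcal T$ may be unbounded below. We say that it is *void* if $K=0$, and then $D=1$. These definitions use only the path and the covariance $c$, and not $m$ or $\sigma$.

**Lemma 2.** *Let $z$ be regular.*

*(a) We have $\omega_i\le\lambda_2$ for every $i$. For every $h\in\mathcal H$,*
$$\max_s\big\{\tau\langle h,a_s\rangle-(\lambda_1-z(s))\big\}=\tfrac{\tau^2}2\langle h,Kh\rangle+o(\tau^2).\tag{9}$$

*(b) For $u>0$, the function $z+u\psi_{t_1}$ is regular, with operator $K(\mathrm{Id}+uK)^{-1}$. Hence all regular functions of a ray have the same $\Omega$.*

*Proof.* (a) The left side of (9) is convex in $\tau$, vanishes at $0$, and has the subgradient $\langle h,a_{s_\tau}\rangle$ at $\tau$. Integrating (7) gives (9). By (6), this side is at most $\tau^2\|h\|^2/(2\delta)$. So $\kappa_i\le1/\delta$, that is, $\omega_i\le\lambda_2$.

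(b) Given $k\in\mathcal H$, put $h=(\mathrm{Id}+uK)^{-1}k$ and $v=Kh$, so that $k=h+uv$. Since $\psi_{t_1}(s)=1-\|a_s\|^2/2$,
$$(z+u\psi_{t_1}+\tau k)(s)=(z+\tau h)(s)-\tfrac u2\|a_s-\tau v\|^2+\text{a term free of }s.$$
Let $s'_\tau$ maximise the left side and let $s_\tau$ maximise $z+\tau h$. Comparing these two points gives
$$\|a_{s'_\tau}-\tau v\|\le\|a_{s_\tau}-\tau v\|=o(\tau).$$
This proves regularity. Both $\lambda_1$ and $1/\kappa_i$ have increased by $u$, so $\omega_i$ is unchanged. ∎

Since $\sum_i(\lambda_1-\omega_i)^{-1}=\operatorname{Tr}K<\infty$, the product (3) converges locally uniformly. The function $D$ is positive, non-decreasing and log-concave on $(\lambda_2,\infty)$. In particular, it grows at most exponentially.

The operator $\Omega$ can also be read from the residual field near $t_1$. For a Borel set $B\subset M$ and a unit vector $v\in\mathcal H$, let
$$\mathcal L_B(v)=\lim_{\varepsilon\downarrow0}\ \sup\Big\{Z^{|t_1}(s):\ s\in B,\ 0<\|a_s\|<\varepsilon,\ \Big\|\frac{a_s}{\|a_s\|}-v\Big\|<\varepsilon\Big\},$$
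with $\sup\emptyset=-\infty$. The following extension of the helix lemma of [2] is proved in Appendix C.

**Lemma 3.** *Fix $B$. Almost surely on $\{t_1\in B\}$, for every unit vector $v$,*
$$\mathcal L_B(v)=\begin{cases}\sum_i\omega_i\langle v,v_i\rangle^2,&v\in\mathcal T,\\ -\infty,&v\notin\mathcal T.\end{cases}$$

### 2.3. The conditional distribution of the maximum

For $\theta\in\mathbb R$ and $x\ge\lambda_2$, put
$$G_\theta(x)=\int_x^\infty D(\ell)\,\varphi\Big(\frac{\ell-\theta}\sigma\Big)\,\mathrm d\ell.$$
Our main result is proved in Appendix B.

**Theorem 1.** *Assume (H1)–(H2). Then $\lambda_2$ and $\Omega$ are almost surely functions of $(t_1,V)$. Given $(t_1,V)$, the maximum $\lambda_1$ has the density*
$$\ell\longmapsto\frac{D(\ell)\,\varphi\big((\ell-m(t_1))/\sigma\big)}{G_{m(t_1)}(\lambda_2)}\,\mathbf 1_{\{\ell>\lambda_2\}}.$$

**Remark 1.** Under $\mathbb H_0$ this density depends only on $(\lambda_2,\Omega)$, so it is also the conditional density given that pair. With Proposition 4 below, this recovers Theorem 1 of [2].

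## 3. Spacing test with known variance

Put $\mathbf S(\theta)=G_\theta(\lambda_1)/G_\theta(\lambda_2)$, so that (4) is $\mathbf S=\mathbf S(0)$.

**Theorem 2.** *Assume (H1)–(H2).*

*(i) The variable $\mathbf S(m(t_1))$ is uniform on $(0,1)$ and independent of $(t_1,V)$. In particular, $\mathbf S$ is uniform under $\mathbb H_0$.*

*(ii) Let $\alpha\in(0,1)$, $b=\log(1/\alpha)$ and $w=\mathbb E\|X\|_\infty$. If $\mu=\max m/\sigma>0$, then*
$$\mathbb P\{\mathbf S>\alpha\}\le\frac{(4+2b)\,w}{\mu}+\frac{2b^2}{\mu^2}.$$

*Proof.* (i) By Theorem 1, $\mathbf S(m(t_1))$ is the continuous conditional survival function of $\lambda_1$, evaluated at $\lambda_1$.

(ii) By scaling, take $\sigma=1$. The function
$$r(\ell)=-(\log D\varphi)'(\ell)=\ell-\sum_i(\ell-\omega_i)^{-1}$$
increases to infinity. Let $\ell^*=\inf\{\ell>\lambda_2:r(\ell)\ge\mu/2\}$, a function of $(t_1,V)$, and let $u=2b/\mu$. For $\ell>\ell^*$ we have $(D\varphi)(\ell+u)\le\alpha(D\varphi)(\ell)$. Hence $\lambda_1\ge\ell^*+u$ implies $\mathbf S\le\alpha$.

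Since $D$ is non-decreasing, Theorem 1 gives
$$\mathbb P\{\lambda_1\ge\ell^*+u\}\ge\mathbb E\big[\mathbf 1_{\{\lambda_1\ge\ell^*\}}e^{-uX(t_1)-u^2/2}\big]\ge\mathbb P\{\lambda_1\ge\ell^*\}-uw-\frac{u^2}2.$$
If $\lambda_1<\ell^*$, then
$$\mu/2>r(\lambda_1)=\lambda_1-\operatorname{Tr}K\ge\mu-\|X\|_\infty-\operatorname{Tr}K.$$
By Markov's inequality and Proposition 1, this has probability at most $4w/\mu$. ∎

**Remark 2.** The conditional densities have monotone likelihood ratio in $\theta$, so $\mathbf S(\theta)$ is increasing. The set $\{\theta:\alpha/2\le\mathbf S(\theta)\le1-\alpha/2\}$ is therefore an interval, and it covers $m(t_1)$ with probability exactly $1-\alpha$. For the same reason, the test $\{\mathbf S\le\alpha\}$ has level $\alpha$ for the composite hypothesis $m\le0$.

## 4. The unknown variance case

If $\dim\mathcal H=\infty$, then $\sigma$ is a function of the path under $\mathbb H_0$, as noted in [2]. Indeed, orthogonalising the values of $Z$ at points with linearly independent $\psi_t$ produces an i.i.d. $\mathcal N(0,\sigma^2)$ sequence. Theorem 2(i) then applies.

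Suppose that $n=\dim\mathcal H<\infty$. Under $\mathbb H_0$, $Z/\sigma$ is a standard Gaussian vector of $\mathcal H$. Since $V(t_1)=0$, we have $\|Z\|^2=\lambda_1^2+\|V\|^2$. On $\{V\ne0\}$, define
$$\mathbf T=\frac{H(\lambda_1)}{H(\lambda_2)},\qquad H(x)=\int_x^\infty\frac{D(\ell)}{(\ell^2+\|V\|^2)^{n/2}}\,\mathrm d\ell.$$
The event $\{V=0\}$ means that $Z/\|Z\|\in\psi(M)$. It is negligible exactly when $\psi(M)$ has zero measure in the unit sphere of $\mathcal H$, which is the case in [2].

**Theorem 3.** *Assume (H1)–(H2), $\mathbb H_0$, $n<\infty$ and $\mathbb P\{V\ne0\}>0$. Given $V\ne0$, the integrals above are almost surely finite and $\mathbf T$ is uniform on $(0,1)$, for every $\sigma$.*

*Proof.* Multiplying $Z$ by a positive number multiplies $\lambda_1,\lambda_2,\omega_i$ and $V$ by that number. So $\mathbf T$, and the finiteness of the integrals, depend only on $Z/\|Z\|$.

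Let $\mathbb Q$ be the probability on $\mathcal H$ with Lebesgue density proportional to $\|z\|^{-n}\mathbf 1_{\{1\le\|V(z)\|\le2\}}$. For every unit vector $y$ with $V(y)\ne0$,
$$\int_0^\infty\mathbf 1_{\{1\le r\|V(y)\|\le2\}}\,\frac{\mathrm dr}r=\log2.$$
By polar coordinates, $Z/\|Z\|$ has the same law under $\mathbb Q$ as under $\mathbb P(\cdot\mid V\ne0)$.

Now $\mathrm d\mathbb Q/\mathrm d\mathbb P$ is a function of $V$ times $(\lambda_1^2+\|V\|^2)^{-n/2}/\varphi(\lambda_1/\sigma)$. By Theorem 1 and Bayes' formula, the $\mathbb Q$-conditional density of $\lambda_1$ given $(t_1,V)$ is proportional to $D(\ell)(\ell^2+\|V\|^2)^{-n/2}$ on $(\lambda_2,\infty)$. This function is therefore integrable, and $\mathbf T$ is uniform under $\mathbb Q$. ∎

**Remark 3.** On a manifold of dimension $d$, put $\hat\sigma^2=\|V\|^2/(n-d-1)$. The substitution $\ell=\hat\sigma x$ turns $\mathbf T$ into the $t$-spacing statistic of [2].

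## 5. Examples

### 5.1. Smooth pieces

**Proposition 4.** *Let $\chi$ be a homeomorphism from an open subset of $\mathbb R^k$ onto a subset $B$ of $M$. Suppose that $\psi\circ\chi$ is differentiable and that the Gram matrix $\Lambda_2$ of its partial derivatives is invertible. Consider the event that $t_1=\chi(x)\in B$ and that $Z\circ\chi$ has a second order Taylor expansion at $x$. Almost surely on this event, the $\omega_i$ are the $k$ eigenvalues of (2), computed in the chart $\chi$.*

*Proof.* Let $L$ be the differential of $\psi\circ\chi$ at $x$. The limit points of $a_s/\|a_s\|$, as $s\to t_1$ in $B$, are the unit vectors $v=Ly$. The gradient of $Z\circ\chi$ vanishes at $x$, so (5) gives
$$\mathcal L_B(Ly)=\lambda_1+y^\top\nabla^2(Z\circ\chi)(x)\,y.$$
Since $L\Lambda_2^{-1/2}$ is an isometry, Lemma 3 concludes. ∎

The set $B$ need not be open in $M$. For a smooth field on a countable union of manifolds, one thus uses (2) within a piece containing $t_1$, however the pieces meet. Boundaries, corners and cusps are allowed. If the piece is a point, $\Omega$ is void.

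### 5.2. Isotropic stationary fields

When $\Omega$ is void, $\mathbf S$ equals the statistic used for finite index sets,
$$\mathbf S_0=\frac{1-\Phi(\lambda_1/\sigma)}{1-\Phi(\lambda_2/\sigma)},$$
where $\Phi$ is the standard Gaussian distribution function. Otherwise $D$ is strictly increasing and $\mathbf S_0<\mathbf S$. Hence $\mathbf S_0$ is uniform under $\mathbb H_0$ if and only if $\Omega$ is almost surely void. The next result is proved in Appendix D.

**Theorem 4.** *Assume (H1)–(H2). Let $M\subset\mathbb R^d$ be a countable union of $\mathcal C^2$ submanifolds, and let $m$ be the restriction of a $\mathcal C^2$ function. Let $X$ be the restriction of a continuous stationary field whose spectral measure $\rho$ is invariant under orthogonal maps, which is automatic if $d=1$.*

*(i) If $\int|\xi|^4\,\mathrm d\rho=\infty$, then $\Omega$ is almost surely void.*

*(ii) If $\int|\xi|^4\,\mathrm d\rho<\infty$, then almost surely $Z$ is twice differentiable at $t_1$ along each of these submanifolds that contains $t_1$. The $\omega_i$ are the eigenvalues of (2), computed in that submanifold.*

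Suppose also that $M$ has an interior point $t$. Under $\mathbb H_0$, $t_1$ is interior with positive probability, because $\psi_t$ lies in the support of the law of $X$. Therefore
$$\mathbf S_0\text{ is uniform under }\mathbb H_0\iff\int|\xi|^4\,\mathrm d\rho=\infty.$$
For Matérn fields, with spectral density proportional to $(1+|\xi|^2)^{-\nu-d/2}$, this holds exactly when $\nu\le2$, in every dimension.

The Ornstein–Uhlenbeck process is a special case. After a time change, so is the standardised Brownian bridge on $[\varepsilon,1-\varepsilon]$, which arises in change-point detection.

### 5.3. An infinite product

Let $M=(\mathbb R/2\pi\mathbb Z)^{\mathbb N}$ and
$$Z(\vartheta)=\sum_ib_i(g_i\cos\vartheta_i+g_i'\sin\vartheta_i).$$
Here $b_i>0$, $\sum b_i<\infty$, $\sum b_i^2=1$, and the $g_i,g'_i$ are independent standard Gaussians. Put $R_i=|(g_i,g_i')|$.

The space $\mathcal H$ is an orthogonal sum of planes, and the $i$-th component of $\psi_{t_1}$ is $b_i(g_i,g_i')/R_i$. Differentiating shows that $K$ acts on that plane as $b_i/R_i$ times a rank one projection. Thus $\omega_i=\lambda_1-R_i/b_i$, and (3) has infinitely many factors.

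### 5.4. Non-constant variance

A field with known positive variance can be standardised before applying Theorem 2. Without this step, conditioning on the maximiser may leave no randomness at all.

**Proposition 5.** *For every $\varepsilon\in(0,1)$ there is a continuous centered Gaussian field on a compact metric space, with standard deviation in $[1-\varepsilon,1+\varepsilon]$, whose maximiser is almost surely unique and determines the whole path.*

*Proof.* On the unit ball of $\ell^2$, with the weak topology, let
$$X(x)=g_0+\varepsilon\sum_{i\ge0}2^{-i}x_ig_i,$$
with independent standard Gaussians $g_i$. The maximiser is the normalisation of $(2^{-i}g_i)_i$. It determines $(g_i)_i$ up to a positive factor, and $n^{-1}\sum_{i<n}g_i^2\to1$ fixes that factor. ∎

## Appendix A. A change of variables and proof of Proposition 1

Replacing $Z$ by $Z/\sigma$ multiplies $K$ by $\sigma$ and divides $\lambda_1,\lambda_2,\omega_i$ by $\sigma$. We therefore take $\sigma=1$ in all appendices.

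**Step 1: a regularised maximiser.** For a probability $\pi$ on $M$, write $\pi(z)=\int z\,\mathrm d\pi$ and $\psi_\pi=\int\psi_t\,\mathrm d\pi(t)$. For $u>0$, put
$$F_u(z)=\max_\pi\big\{\pi(z)-\tfrac u2\|\psi_\pi\|^2\big\}.$$
The objective is concave and weakly continuous. Differentiating along segments shows that $\pi$ is optimal if and only if $(\pi'-\pi)(z-u\psi_\pi)\le0$ for all $\pi'$. Equivalently,
$$\pi\text{ is carried by the maximisers of }z-u\psi_\pi.\tag{10}$$
If $\pi$ and $\pi'$ are optimal for $z$ and $z'$, adding the two optimality inequalities gives
$$u\|\psi_\pi-\psi_{\pi'}\|^2\le(\pi-\pi')(z-z').$$
So $\beta_u(z)=\psi_\pi$ is a well-defined continuous map from $\mathcal C(M)$ to the unit ball of $\mathcal H$. Moreover, $h\mapsto\beta_u(z+h)$ is $1/u$-Lipschitz on $\mathcal H$. It is a continuous subgradient of the convex function $h\mapsto F_u(z+h)$, hence its gradient. By (6) and (10),
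$$\beta_u(z)=\psi_{t_1(z)}\qquad\text{for }z\in A_u.\tag{11}$$

**Step 2: its derivative.** Let $(e_i)$ be an orthonormal basis of $\mathcal H$, and let $P_n$ be the projection onto $\mathcal H_n=\operatorname{span}(e_1,\dots,e_n)$. There are independent standard Gaussians $g_i$ such that $X_n=\sum_{i\le n}g_ie_i$ converges uniformly to $X$ almost surely. By the inequalities of Lévy and Fernique, $X^*=\sup_n\|X_n\|_\infty$ has all exponential moments [7, 13]. In finite dimension, the sequence stops at $n=\dim\mathcal H$.

Given $Z-X_n$, the map $x\mapsto\beta_u(Z-X_n+x)$ is Lipschitz from $\mathcal H_n$ to $\mathcal H$. By Rademacher's theorem for Hilbert-valued maps [6, Chapter 6], it is almost surely differentiable at $X_n$. This holds for all $n$ at once. The Lipschitz bound then gives a bounded operator $K_u$ such that
$$\beta_u(Z+\tau h_\tau)=\beta_u(Z)+\tau K_uh+o(\tau)\qquad\text{whenever }h_\tau\to h\text{ in }\mathcal H.\tag{12}$$
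Each $P_nK_uP_n$ is the Hessian of a convex function. So $K_u$ is self-adjoint and $0\le K_u\le\mathrm{Id}/u$. Gaussian integration by parts and Jensen's inequality give
$$\mathbb E\operatorname{Tr}(P_nK_uP_n)=\mathbb E\langle X_n,\beta_u(Z)\rangle\le\mathbb E\max X_n\le\mathbb E\max X.$$
By monotone convergence,
$$\mathbb E\operatorname{Tr}K_u\le\mathbb E\max X.\tag{13}$$
In particular, $K_u$ is almost surely of trace class.

**Step 3: change of variables.** For $0<r<u$, the map $x\mapsto x-rP_n\beta_u(Z-X_n+x)$ is a bi-Lipschitz bijection of $\mathcal H_n$. Write $\beta=\beta_u(Z)$. For bounded continuous $f$, the change of variables formula in $\mathcal H_n$ gives
$$\mathbb Ef(Z)=\mathbb E\Big[f(Z-rP_n\beta)\det(\mathrm{Id}-rP_nK_uP_n)\,e^{r\langle X_n,\beta\rangle-r^2\|P_n\beta\|^2/2}\Big].$$
The determinant lies in $[0,1]$, and $\langle X_n,\beta\rangle=\pi(X_n)$ for any optimal $\pi$. The integrand is thus dominated by $\|f\|_\infty e^{uX^*}$.

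Let $r\uparrow u$ and then $n\to\infty$. Since $P_nK_uP_n\to K_u$ in trace norm, the determinants converge to a Fredholm determinant. We obtain
$$\mathbb Ef(Z)=\mathbb E[f(Z-u\beta)J_u],\qquad J_u=\det(\mathrm{Id}-uK_u)\,e^{u\pi(X)-u^2\|\beta\|^2/2}.\tag{14}$$
This equality of measures extends to all Borel $f\ge0$.

**Step 4: the spacing is positive.** Let $y=z-u\beta_u(z)$. If $y$ has a unique maximiser $t$, then (10) gives $z=y+u\psi_t$, and so $\delta(z)=\delta(y)+u$. Conversely, if $\delta(z)>u$, then (11) shows that $y$ lies on the ray of $z$, so $\delta(y)>0$.

Apply (14) to the indicator of the functions with a unique maximiser and zero spacing. This gives
$$\mathbb P\{\delta(Z)=0\}\le\mathbb E\big[J_u\mathbf 1_{\{\delta(Z)=u\}}\big].$$
The right side vanishes for all but countably many $u$. Hence $\delta(Z)>0$ almost surely. Applying (14) to $f\mathbf 1_{\{\delta>0\}}$ now yields, for every $u>0$,
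$$\mathbb Ef(Z)=\mathbb E\Big[f(Z-u\psi_{t_1})\det(\mathrm{Id}-uK_u)\,e^{uX(t_1)-u^2/2}\,\mathbf 1_{\{\delta(Z)>u\}}\Big].\tag{15}$$

**Step 5: regularity.** For a Borel set $A\subset\mathcal C(M)$, the following holds almost surely on $\{Z\in A\}$:
$$\text{for every }h\in\mathcal H\text{ there are }h_\tau\to h\text{ in }\mathcal H\ (\tau\downarrow0)\text{ with }Z+\tau h_\tau\in A.\tag{16}$$
Indeed, for fixed $h\ne0$, write $Z=Z'+gh$ with $g$ a non-degenerate Gaussian variable independent of $Z'$. By the theorems of Lebesgue and Fubini, almost surely on $\{Z\in A\}$, the origin is a density point of $\{r:Z+rh\in A\}$. This proves (16) for a countable dense set of $h$. A diagonal argument gives it for all $h$.

Next, let $y\in A_u$ have maximiser $t$, let $k\in\mathcal H$, and let $s$ maximise $y+k$. Then
$$\tfrac u2\|\psi_s-\psi_t\|^2\le y(t)-y(s)\le k(s)-k(t)\le\|k\|\,\|\psi_s-\psi_t\|.$$
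Hence $\|\psi_s-\beta_u(y)\|\le2\|k\|/u$.

On $\{Z\in A_u\}$, take $h_\tau$ from (16) with $A=A_u$. Apply the last bound with $y=Z+\tau h_\tau$ and $k=\tau(h-h_\tau)$. By (11) and (12), every maximiser $s_\tau$ of $Z+\tau h$ satisfies
$$\psi_{s_\tau}=\beta_u(Z+\tau h_\tau)+o(\tau)=\psi_{t_1}+\tau K_uh+o(\tau).$$
Thus
$$Z\text{ is regular and }K=K_u,\qquad\text{almost surely on }\{\delta(Z)\ge u\}.\tag{17}$$
Let $u\downarrow0$ along a sequence. Proposition 1 follows from Step 4, (13) and (17). ∎

## Appendix B. Proof of Theorem 1

Let $\zeta=(t_1,V)$, a random element of the Polish space $M\times\mathcal C(M)$. Let $\nu_\zeta$ be a regular conditional law of $\lambda_1$ given $\zeta$.

For almost every $\zeta$, the law $\nu_\zeta$ is carried by values $\ell>\lambda_2$ for which $V+\ell\psi_{t_1}$ is regular. By Lemma 2(b), $\Omega$ is constant on these values. So $\Omega$ is almost surely a measurable function of $\zeta$. The same is then true of
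$$p_\zeta(\ell)=D(\ell)\varphi(\ell-m(t_1)),$$
which is positive and continuous on $(\lambda_2,\infty)$.

On $\{\delta(Z)>u\}$, (8) and (17) give
$$\det(\mathrm{Id}-uK_u)=\prod_i\Big(1-\frac u{\lambda_1-\omega_i}\Big)=\frac{D(\lambda_1-u)}{D(\lambda_1)}.$$
Since $X(t_1)=\lambda_1-m(t_1)$, the weight in (15) is $p_\zeta(\lambda_1-u)/p_\zeta(\lambda_1)$. On the same event, $Z-u\psi_{t_1}$ has the same $\zeta$ as $Z$ and has maximum $\lambda_1-u$.

Apply (15) to products of a function of $\zeta$ and a function $k$ of the maximum. For almost every $\zeta$,
$$\int k\,\mathrm d\nu_\zeta=\int_{(\lambda_2+u,\infty)}k(\ell-u)\,\frac{p_\zeta(\ell-u)}{p_\zeta(\ell)}\,\nu_\zeta(\mathrm d\ell).$$
Outside one null set of $\zeta$, this holds for all rational $u>0$ and all indicators $k$ of rational intervals. It then holds for all Borel $k\ge0$.

Take $k=\mathbf 1_I/p_\zeta$, with $I\subset(\lambda_2,\infty)$ Borel. The locally finite measure $\nu_\zeta(\mathrm d\ell)/p_\zeta(\ell)$ then gives the same mass to $I$ and $I+u$, for every rational $u>0$. It is therefore a multiple of Lebesgue measure on $(\lambda_2,\infty)$. Normalising proves the theorem. ∎

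## Appendix C. Proof of Lemma 3

Use (9) with $\tau=\|a_s\|$, bounding the maximum from below by its value at $s$. With (5), this gives
$$\lambda_1-\mathcal L_B(v)\ge\sup_{h\in\mathcal H}\big\{2\langle h,v\rangle-\langle h,Kh\rangle\big\}.$$
The supremum equals $\sum_i(\lambda_1-\omega_i)\langle v,v_i\rangle^2$ if $v\in\mathcal T$, and $+\infty$ otherwise. This is the required upper bound on $\mathcal L_B$.

For the lower bound, first let $v=Kh$ be a unit vector. Choose a rational $u\in(0,\delta(Z))$ and apply (16) to $A=A_u\cap\{z:t_1(z)\in B\}$. We obtain $h_\tau\to h$ such that the maximiser $s'_\tau$ of $Z+\tau h_\tau$ lies in $B$. By (11), (12) and (17), $a_{s'_\tau}=\tau v+o(\tau)$.

Let $s_\tau$ maximise $Z+\tau h$. The optimality of $s'_\tau$, followed by (7) and (9), gives
$$\lambda_1-Z(s'_\tau)\le\lambda_1-Z(s_\tau)+\tau\langle h_\tau,a_{s'_\tau}-a_{s_\tau}\rangle=\tfrac{\tau^2}2\langle h,Kh\rangle+o(\tau^2).$$
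Hence
$$\lambda_1-\mathcal L_B(v)\le\langle h,Kh\rangle=\sum_i(\lambda_1-\omega_i)\langle v,v_i\rangle^2.$$
A general unit vector of $\mathcal T$ is the limit of its normalised finite truncations in the basis $(v_i)$, and these lie in the range of $K$. The upper semicontinuity of $\mathcal L_B$ concludes. ∎

## Appendix D. Proof of Theorem 4

Cover $M$ by countably many pieces $\chi((0,1)^k)$, $k\ge0$. Here $\chi$ is a $\mathcal C^2$ parametrisation of an open part of one of the submanifolds, defined near $[0,1]^k$.

When $X$ is $\mathcal C^1$, put $W=\nabla(Z\circ\chi)$. Since $\rho$ is isotropic and not concentrated at $0$, the matrices $\operatorname{Var}W(x)$ are uniformly non-degenerate on $[0,1]^k$. Constants $C$ may depend on the field and on the piece.

### D.1. Infinite fourth moment

**Step 1: infinite second moment.** Suppose that $\int|\xi|^2\mathrm d\rho=\infty$. By isotropy and Fatou's lemma, $\|a_s\|/|s-t_1|\to\infty$ as $s\to t_1$.

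Embed $\mathcal H$ isometrically in $L^2(\rho)$ by $\psi_s\mapsto e^{i\langle\xi,s\rangle}$. Then $a_s/\|a_s\|\to0$ for every $\xi$, so no subsequence converges in norm to a unit vector. By Lemma 3, $\Omega$ is void.

From now on the second moment is finite, so $\|a_s\|\le C|s-t_1|$. By (5) and Lemma 3, it suffices to prove that almost surely
$$\Gamma(Z):=\liminf_{s\to t_1}\frac{\lambda_1-Z(s)}{|s-t_1|^2}=\infty,$$
with the convention $\Gamma=\infty$ at an isolated maximiser.

**Step 2: a perturbation that sharpens the peak.** Let
$$q=q(N)=\int_{|\xi|\le N}|\xi|^4\,\mathrm d\rho,$$
which tends to infinity with $N$. Let $X^N$ be the part of $X$ with frequencies $|\xi|\le N$, and put $Y_N=-\Delta X^N/q$. Then $\operatorname{Var}Y_N(t)=1/q$, and
$$h_t(s):=\mathbb E[Y_N(t)X(s)]=\frac1q\int_{|\xi|\le N}|\xi|^2\cos\langle\xi,s-t\rangle\,\mathrm d\rho.$$
The function $h_t$ is maximal at $t$. By isotropy, $h_t(t)-h_t(s)\sim|s-t|^2/(2d)$ as $s\to t$. We claim that, for $u>0$ and Borel $f\ge0$,
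$$\mathbb E\big[f(Z+uh_{t_1})\,e^{-uY_N(t_1)-u^2/(2q)}\big]\le\mathbb Ef(Z).\tag{18}$$

First replace $t_1$ by the maximiser over a finite set $M'\subset M$. By the Cameron–Martin formula, the left side becomes
$$\sum_{t\in M'}\mathbb E\big[f(Z)\,\mathbf 1\{t\text{ is the unique maximiser of }Z-uh_t\text{ on }M'\}\big].$$
Each of these events forces $t$ to be the unique maximiser of $Z$ on $M'$. So they are disjoint, and the sum is at most $\mathbb Ef(Z)$. Let $M'$ increase to a dense set. The maximisers converge to $t_1$, and Fatou's lemma gives (18) for bounded continuous $f\ge0$, hence for Borel $f\ge0$.

The function $Z+uh_{t_1}$ has the unique maximiser $t_1$, and $\Gamma(Z+uh_{t_1})\ge u/(2d)$. So (18) gives
$$\mathbb P\{\Gamma(Z)\ge u/(2d)\}\ge\mathbb E\,e^{-uY_N(t_1)-u^2/(2q)}.$$
Since $u$ is arbitrary, Fatou's lemma reduces the proof to showing that $Y_N(t_1)\to0$ in probability along some sequence $N\to\infty$.

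**Step 3: the case $q(N)/N\not\to0$.** The field $\sqrt q\,Y_N$ has unit variance, and its increments are at most $N|s-t|$ in $L^2$. Dudley's entropy bound [13] gives
$$\mathbb E\max_M|Y_N|\le C\sqrt{\log N/q(N)}.$$
This tends to zero along a sequence.

**Step 4: the case $q(N)/N\to0$.** There are arbitrarily large $N$ such that
$$q(N')\le2q(N)\,N'/N\qquad\text{for all }N'\ge N.$$
It suffices to maximise $q(N)/N$ on a half-line, up to a factor two. We use only these $N$. For $r=|s-s'|\le1/N$, the mean square gradient satisfies
$$\mathbb E|\nabla X(s)-\nabla X(s')|^2\le r^2q(1/r)+4\sum_{j\ge0}4^{-j}r^2q(2^{j+1}/r)\le Cqr/N.\tag{19}$$
In particular, $X$ has $\mathcal C^1$ paths.

Fix $\eta>0$ and a piece. It suffices to prove that
$$\mathbb P\big\{t_1\in\chi((0,1)^k),\ |Y_N(t_1)|>\eta\big\}\to0.\tag{20}$$
For $k=0$ this follows from $\operatorname{Var}Y_N=1/q$. For $k\ge1$, split $[0,1]^k$ into $\lceil N\rceil^k$ equal cubes. On a cube $Q$ with centre $x$, consider the Gaussian field
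$$\Xi=\big(N(W-W(x)),\ q\,Y_N\circ\chi\big),\qquad R=\sup_Q|\Xi|.$$
Its mean is bounded by $C$ and its variances by $Cq$. After rescaling $Q$ to unit size, (19) and the triangle inequality bound its squared $L^2$ increments by $Cq|y-y'|$. Dudley's bound and Gaussian concentration give $\mathbb ER^j\le C_jq^{j/2}$ for every $j$.

If the event in (20) occurs with $\chi^{-1}(t_1)\in Q$, then $W$ vanishes at that point. Therefore
$$|W(x)|\le R/N\qquad\text{and}\qquad R>\eta q.\tag{21}$$

By Gaussian regression, $\Xi=\Xi'+bW(x)$, where $\Xi'$ is independent of $W(x)$ and $b$ is a deterministic matrix function. The Cauchy–Schwarz inequality gives $\sup_Q|b|\le C\sqrt q$. So $R'=\sup_Q|\Xi'|$ satisfies
$$|R-R'|\le C\sqrt q\,|W(x)|,\qquad \mathbb E(R')^j\le C_jq^{j/2}.$$
Since $\sqrt q/N\to0$, (21) implies $R\le2R'$ for large $N$. The density of $W(x)$ is uniformly bounded, so the probability of (21) is at most
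$$CN^{-k}\,\mathbb E\big[(R')^k\mathbf 1_{\{R'>\eta q/2\}}\big]\le CN^{-k}\,\frac{\mathbb E(R')^{2k+1}}{(\eta q/2)^{k+1}}\le C_\eta N^{-k}q^{-1/2}.$$
Summing over the cubes proves (20), and hence (i).

### D.2. Finite fourth moment

Now $X$ has $\mathcal C^1$ paths and $c$ is $\mathcal C^4$. Fix a piece with $k\ge1$ and an exponent $r>k$. We have
$$\mathbb E|W(y)-W(y')|^r\le C|y-y'|^r.$$
By Fatou's lemma, almost surely the difference quotients of $W$ in each coordinate direction have a subsequence bounded in $L^r$. So $W$ has weak derivatives in $L^r$.

Fix $x_0$ and regress on $g=W(x_0)$:
$$W(y)=\widetilde W(y)+\Theta(y)g.$$
Here $\widetilde W$ is independent of $g$, and $\Theta$ is a deterministic $\mathcal C^1$ matrix function with $\Theta(x_0)=\mathrm{Id}$. On a deterministic neighbourhood of $x_0$, we can therefore write
$$W=\Theta\,(g-\Psi),\qquad\Psi=-\Theta^{-1}\widetilde W.$$

The map $\Psi$ takes values in $\mathbb R^k$, is continuous, and has weak derivatives in $L^r$ with $r>k$. Such a map is differentiable almost everywhere [9, Section 6.2] and sends null sets to null sets [14]. The image of its non-differentiability set is thus null.

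Since $g$ has a density and is independent of $\Psi$, it almost surely avoids that image. So $W$ is differentiable at each of its zeros near $x_0$. Countably many such neighbourhoods cover the piece. Almost surely, $Z\circ\chi$ is therefore twice differentiable at $\chi^{-1}(t_1)$ whenever $t_1$ lies in the piece. Proposition 4 gives (ii). ∎
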